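\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{remark}[subsection]{Remark}

\def\BF{\mathbb{F}}
\def\BQ{\mathbb{Q}}
\def\BZ{\mathbb{Z}}
\def\CA{\mathcal{A}}
\def\CF{\mathcal{F}}
\def\CO{\mathcal{O}}
\def\CP{\mathcal{P}}
\def\CR{\mathcal{R}}
\def\wCA{\widehat{\CA}}
\def\wCF{\widehat{\CF}}
\def\fgl{\mathfrak{gl}}
\def\fS{\mathfrak{S}}
\def\oq{\overline{q}}
\def\tR{\widetilde{R}}
\def\cR{\check{R}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\bc{\mathbf{c}}
\def\End{\mathrm{End}}
\def\Sh{\mathrm{Sh}}

\begin{document}

\title[Deformed $W$--algebras via words and lattice paths]{Deformed $W$--algebras in type $A$ via words and lattice paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

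\begin{abstract}
Negu\c{t} proved that a completed half of the quantum toroidal algebra of $\fgl_n$ is presented by the quadratic relations of a deformed $W$--algebra. We give a simpler proof. Both algebras are placed in a shuffle algebra of words, where the $k$--th current is a product of $k$ letters and the relations become a reflection principle for lattice paths.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $n$ be a positive integer. By \cite{Tale}, the quantum toroidal algebra factors as
$$
U_{q,\oq}(\ddot{\fgl}_n) \cong \CA^+ \otimes U_q(\dot{\fgl}_n) \otimes \CA^-,
$$
where $\CA^\pm$ are shuffle algebras of matrix-valued rational functions. In \cite{N}, Negu\c{t} defined an algebra $\CP_n^\infty$ by generators $W_{ij}^{(k)}$ and quadratic relations, and identified it with a completion $\wCA^+$ of $\CA^+$. The two algebras are recalled in Sections \ref{sec:w} and \ref{sec:matrix}. Our aim is a simpler proof of this identification, which is the main theorem of \cite{N}.

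\begin{theorem}
\label{thm:main}
The ordered monomials in the $W_{ij}^{(k)}$ form a topological basis of $\CP_n^\infty$, and there is an isomorphism of bigraded topological algebras
$$
\CP_n^\infty \cong \wCA^+ .
$$
\end{theorem}

\noindent In \cite{N}, this theorem is what makes the quotients of $\CP_n^\infty$, which deform rectangular $W$--algebras, act on the $K$--theory of moduli spaces of parabolic sheaves.

\subsection{} The proof in \cite{N}, the only one we know of, defines the currents as infinite sums in a PBW basis and tests the relations against $\CA^-$. It uses coproducts on two extended algebras, their pairing, their slope subalgebras, the residue conditions defining $\CA^-$, a computation with braids, and a long trace identity. None of these is needed here. Our proof has three steps.

\begin{itemize}
\item Power series expansion embeds $\CA^+$ in an algebra $\Sh$ of infinite sums of words. If $\Lambda(x)$ is the generating series of the letters, we send the current $W^{(k)}(x)$ to the concatenation $\Lambda(xp^{2k-2}) \cdots \Lambda(xp^2)\Lambda(x)$.
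\item The product of two currents is then a sum over lattice paths. One recursion (Claim \ref{claim:balanced}) gives all its poles and residues, and hence all the relations.
\item Bijectivity follows from a dimension count, which is carried out at $q=1$.
\end{itemize}

\noindent From \cite{N} we take only the definitions. From \cite{Tale} we take two facts that \cite{N} also assumes: $\CA^+$ is generated in degree one, and it has the basis by which $\wCA^+$ is defined (Theorem \ref{thm:tale}).

\subsection{} For $n=1$, the relations go back to \cite{AKOS, O}, and their connection with shuffle algebras to \cite{AGT, Surf}. Shuffle algebras of words are due to Green and Rosso \cite{G, R}, and the expansion of rational functions into words appears in \cite{NT}. Our formula for the currents and the exchange relation \eqref{eqn:exchange} are modeled on the Miura transformation of \cite{AKOS, FF}, in the matrix form given in \cite{N}. That paper also uses the identity \eqref{eqn:crossing}, and it describes the currents heuristically as distributions, a description which is literally true in $\Sh$. The use of residue conditions that are stable under composition follows \cite{GKV}. The induction on area in Proposition \ref{prop:span} is that of \cite{BS, Surf}, and the argument with large gaps in Proposition \ref{prop:independent} is akin to one in \cite{Wheel}.

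\section{The deformed $W$--algebra}
\label{sec:w}

\subsection{} All algebras are taken over $\BF = \BQ(q,\oq^{\frac 1n})$. Put
$$
p = q^n \oq, \qquad t = p^2, \qquad \hbar = q-q^{-1}.
$$
Let $\CO \subset \BF$ be the local ring of functions regular along $q=1$. Its maximal ideal is $\hbar\CO$, and $1-t^m$ is a unit of $\CO$ for all $m \neq 0$.

Let $V = \BF^n$, with basis $\varepsilon_i$ and matrix units $E_{ij}$. For $\alpha = (i,j) \in \BZ^2/(n,n)\BZ$, set
$$
|\alpha| = i-j, \qquad E_\alpha(x) = E_{\bar i \bar j}\, x^{\lfloor \frac {i-1}n \rfloor - \lfloor \frac {j-1}n \rfloor},
$$
where $\bar i \in \{1,\dots,n\}$ is congruent to $i$ modulo $n$. The $E_\alpha(x)$ form a basis of $\End(V)[x^{\pm 1}]$. If we declare $\deg x = n$ and $\deg E_{ij} = i-j$, then $E_\alpha(x)$ has degree $|\alpha|$. The matrix
\begin{equation}
\label{eqn:r}
R(x) = \sum_{i,j} E_{ii} \otimes E_{jj} \left( \frac {q-xq^{-1}}{1-x} \right)^{\delta_{i=j}} + \hbar \sum_{i \neq j} E_{ij} \otimes E_{ji} \frac {x^{\delta_{i<j}}}{1-x}
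\end{equation}
is the standard trigonometric solution of the Yang--Baxter equation. Its transpose is $R_{21}(x)$. Let $(12)$ be the flip of $V \otimes V$ and let $\cR(x) = R(x)(12)$. Then
\begin{gather}
\cR(x)\cR(x^{-1}) = R_{12}(x)R_{21}(x^{-1}) = f(x) := 1 - \frac {\hbar^2 x}{(1-x)^2}, \label{eqn:unitary} \\
\lim_{w \to 1}\, (1-w) \cR(w^{\pm 1}) = \pm \hbar. \label{eqn:residue}
\end{gather}
Note that $f(x) = f(x^{-1})$. The following property is read off from \eqref{eqn:r}.

\begin{itemize}
\item[(T)] Let $c \in \CO^\times$. When expanded in $|x| \gg |y|$, each of $R_{12}(cx/y)$, $R_{21}(cy/x)$ and $f(cx/y)$ is a diagonal matrix of powers of $q$, plus an $\hbar\CO$--linear combination of terms $E_\alpha(x) \otimes E_\beta(y)$ with $|\beta| = -|\alpha| > 0$. For $|x| \ll |y|$ the inequality is reversed.
\end{itemize}

\subsection{}
\label{sub:monomials}

Let $\CF$ be the free algebra on symbols $W_\alpha^{(k)}$, $k \geq 1$, of bidegree $(k,|\alpha|)$ and \emph{slope} $|\alpha|/k$. Laying the bidegrees of its factors end to end, we draw a monomial of bidegree $(N,d)$ as a path from $(0,0)$ to $(N,d)$. A monomial is \emph{concave} if its slopes are non-increasing. Fix any total order on the symbols that refines the order by slope, and call a monomial \emph{ordered} if its factors are non-increasing.

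For $N \geq 1$ and a positive integer $M$, we call a monomial of bidegree $(N,d)$ \emph{$M$--low} if its path lies on or below the graph of the concave function
$$
h_M(s) = \frac {ds}N + Ms(N-s).
$$
It suffices to test this at the vertices. In each bidegree there are finitely many $M$--low concave monomials, because their slopes are bounded above.

Let $\wCF_{N,d}$ consist of the infinite linear combinations of monomials of bidegree $(N,d)$ that involve finitely many $M$--low monomials for each $M$. A sequence tends to $0$ if, for each $M$, its terms eventually involve no $M$--low monomial. The product extends continuously to $\wCF = \bigoplus \wCF_{N,d}$.

\subsection{}
\label{sub:relations}

Put $W^{(k)}(x) = \sum_\alpha W_\alpha^{(k)} E_\alpha(x)$ and $W^{(0)}(x) = \mathrm{Id}$. Subscripts $1$ and $2$ refer to the factors of $V \otimes V$. For $1 \leq k \leq k'$, consider the series
\begin{align*}
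A^{(k,k')}(x,y) &= R_{12}\left( \frac {xt^k}{yt^{k'}} \right) W_1^{(k)}(x) R_{21}\left( \frac {yt^{k'}}x \right) W_2^{(k')}(y) \prod_{i=1}^{k-1} f\left( \frac {xt^i}{yt^{k'}} \right), \\
B^{(k,k')}(x,y) &= W_2^{(k')}(y) R_{12}\left( \frac {xt^k}y \right) W_1^{(k)}(x) R_{21}\left( \frac yx \right) \prod_{i=1}^{k-1} f\left( \frac {xt^i}y \right),
\end{align*}
expanded in $|x| \gg |y|$ and in $|x| \ll |y|$, respectively. We often omit the superscript $(k,k')$. By (T), the coefficients of $E_\alpha(x) \otimes E_\beta(y)$ in $A$ and $B$ are elements of $\wCF$ of the respective forms
\begin{equation}
\label{eqn:coefficients}
\begin{aligned}
&q^{*}\, W_\alpha^{(k)} W_\beta^{(k')} + \sum_{|\alpha'| > |\alpha|} \hbar\CO \cdot W_{\alpha'}^{(k)} W_{\beta'}^{(k')}, \\
&q^{*}\, W_\beta^{(k')} W_\alpha^{(k)} + \sum_{|\beta'| > |\beta|} \hbar\CO \cdot W_{\beta'}^{(k')} W_{\alpha'}^{(k)},
\end{aligned}
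\end{equation}
where $|\alpha'|+|\beta'| = |\alpha|+|\beta|$ and $q^*$ stands for a power of $q$. With $\delta(z) = \sum_{m \in \BZ} z^m$, the relations of \cite{N} are
\begin{equation}
\label{eqn:relations}
A - B = -\hbar \sum_a \mathrm{sgn}(a)\, \delta\left( \frac y{xt^a} \right) (12) \Big[ W_1^{(k'+a)}(x) R_{21}(t^k) W_2^{(k-a)}(y) \Big] \prod_{i=1}^{k-1} f(t^i),
\end{equation}
where $a$ runs over $\{-k',\dots,k-k'-1\} \sqcup \{1,\dots,k\}$.

The bracket in \eqref{eqn:relations} diverges at $y = xt^a$ and has to be interpreted. Following \cite{N}, one regards $A^{(k,k')}$ and $B^{(k,k')}$ as two expansions of one rational function $G^{(k,k')}$, and computes the bracket from a value of some $G^{(l,l')}$ with $l<k$. To spell this out, put
$$
c_e = \hbar \prod_{i=1}^{e-1} f(t^i) \qquad (e \geq 1).
$$
Substitute $y = xt^a$ formally in $B^{(k-a,k'+a)}(y,x)$ if $a>0$, and in $A^{(k'+a,k-a)}(x,y)$ if $a<0$. By \eqref{eqn:unitary}, the right-hand side of \eqref{eqn:relations} then becomes
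$$
C^{(k,k')}(x,y) = \sum_a \delta\left( \frac y{xt^a} \right) \rho_a(x),
$$
where
\begin{equation}
\label{eqn:rho}
\rho_a(x) = \begin{cases} -c_a\, G^{(k-a,k'+a)}(xt^a,x)\, \cR(t^a) & \text{if } 1 \leq a \leq k, \\[2pt] c_e\, \cR(t^e)\, G^{(k-e,k'+e)}(x,xt^a) & \text{if } 1 \leq e := k-k'-a \leq k. \end{cases}
\end{equation}
The functions $G$ are defined by induction on $k$, starting from $G^{(0,k')}(x,y) = W_2^{(k')}(y)$. Given a series $X$, let $X_+$ collect its terms $E_\alpha(x) \otimes E_\beta(y)$ with $|\alpha|/k \geq |\beta|/k'$, and let $X_-$ collect the others. Then set
\begin{equation}
\label{eqn:g}
G^{(k,k')} = A_+ + B_- + C_-,
\end{equation}
where the geometric series in $y/(xt^a)$ that make up $C_-$ are summed. Modulo the coefficients of $A-B-C$, the two expansions of \eqref{eqn:g} are indeed $A$ and $B$.

By \eqref{eqn:coefficients}, the coefficients of $A_+$ and $B_-$ involve only concave monomials, and they tend to $0$ in each bidegree. Hence $G^{(k,k')}$ can be evaluated at $y/x = t^b$ whenever $k-k' \leq b \leq 0$, a range which contains no pole. Formula \eqref{eqn:rho} only calls for values of this kind. The denominators that arise are units of $\CO$, so induction on $k$ gives:

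\begin{itemize}
\item[(C)] The coefficients of $C$ are convergent $\hbar\CO$--linear combinations of concave monomials.
\end{itemize}

\begin{definition}
\label{def:p}
(\cite{N}) The algebra $\CP = \CP_n^\infty$ is the quotient of $\wCF$ by the closed two-sided ideal generated by the coefficients of $A-B-C$, for all $1 \leq k \leq k'$.
\end{definition}

\begin{remark}
In \cite{N}, the series are split by the exponent of $y$ rather than by slope. Moving the cut changes \eqref{eqn:g} by coefficients of $A-B-C$, finitely many in each bidegree. By induction on $k$, it does not change the ideal. The description of $\CP$ in \cite{N} as a space of infinite sums of ordered monomials is the first assertion of Theorem \ref{thm:main}.
\end{remark}

\subsection{} Fix a bidegree $(N,d)$. Let $Q_M$ be the quotient of $\CP_{N,d}$ by the image of all sums of monomials that are not $M$--low. Convergent sums become finite in $Q_M$, and $\CP_{N,d} = \varprojlim Q_M$.

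\begin{proposition}
\label{prop:span}
The ordered $M$--low monomials span $Q_M$.
\end{proposition}

\begin{proof}
Let $L \subset Q_M$ be the $\CO$--span of all monomials. A monomial that is not concave has two adjacent factors of strictly increasing slope. By \eqref{eqn:coefficients} and (C), one of the relations writes their product as an $\CO$--linear combination of concave monomials and of products of two factors whose middle vertex is directly above the original one. In either case the area under the path increases. This area is a half-integer, and it is bounded above on $M$--low monomials. By descending induction, $L$ is spanned by the $M$--low concave monomials, so it is a finitely generated $\CO$--module.

Again by \eqref{eqn:coefficients} and (C), the relations reduce modulo $\hbar$ to the statement that the generators commute. So the ordered monomials span $L/\hbar L$. By Nakayama's lemma they span $L$.
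\end{proof}

\begin{proposition}
\label{prop:dense}
The $W_\alpha^{(1)}$ generate a dense subalgebra of $\CP$.
\end{proposition}

\begin{proof}
For $k=1$, multiplying the relation $A-B=C$ by $1-yt^{k'}/x$ gives
$$
\left( 1-\frac {yt^{k'}}x \right)(A-B) = -\hbar\,(1-t^{k'+1})\, \delta\left( \frac y{xt} \right) W_2^{(k'+1)}(x) \cR(t).
$$
As $\cR(t)$ is invertible, the coefficients of $W^{(k'+1)}$ lie in the closed subalgebra generated by those of $W^{(1)}$ and $W^{(k')}$.
\end{proof}

\section{The matrix shuffle algebra}
\label{sec:matrix}

\subsection{} Let $\CR_N = \End(V^{\otimes N})(z_1,\dots,z_N)$, and abbreviate
$$
\tR(z) = R_{21}\left( \frac 1{z\oq^2} \right), \qquad R_{ab} = R_{ab}\left( \frac {z_a}{z_b} \right), \qquad \tR_{ab} = \tR_{ab}\left( \frac {z_a}{z_b} \right).
$$
By the Yang--Baxter equation and \eqref{eqn:unitary}, the symmetric group $\fS_N$ acts on $\CR_N$ by
$$
s_i X = R_{i,i+1}\, X'\, R_{i,i+1}^{-1},
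$$
where $X'$ is $X$ with the $i$--th and $(i+1)$--th tensor factors and variables interchanged. For $X \in \CR_k$ and $Y \in \CR_l$, put $\ba = \{1,\dots,k\}$, $\bb = \{k+1,\dots,k+l\}$ and
$$
X \diamond Y = R_{\ba\bb}\, X_\ba\, \tR_{\ba\bb}\, Y_\bb, \qquad R_{\ba\bb} = \prod_{a=k}^1 \prod_{b=k+1}^{k+l} R_{ab}, \qquad \tR_{\ba\bb} = \prod_{a=1}^k \prod_{b=k+l}^{k+1} \tR_{ab}.
$$
The shuffle product of invariant elements is
\begin{equation}
\label{eqn:shuffle}
X * Y = \sum_\tau \tau(X \diamond Y),
\end{equation}
summed over the $(k,l)$--shuffles $\tau \in \fS_{k+l}$, that is, the permutations which are increasing on $\ba$ and on $\bb$. This form of the product is given in \cite[Section 2]{Tale}. The algebra $\CA^+$ is a subalgebra of $\bigoplus_N \CR_N^{\fS_N}$ cut out by conditions on poles, which we will not need. An element of $\CR_N$ has bidegree $(N,d)$ if it has degree $d$ when $\deg z_a = n$ and $\deg E_{ij} = i-j$.

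\begin{theorem}
\label{thm:tale}
(\cite{Tale}, as recalled in \cite[Section 3]{N}) The algebra $\CA^+$ is generated by $\End(V)[z^{\pm 1}] \subset \CR_1$. It contains elements $F_\alpha^{(k)}$ of bidegree $(k,|\alpha|)$ whose products in non-increasing order of slope, one for each unordered collection of factors, form a basis.
\end{theorem}

\noindent We index this basis as $\{F_v\}$, where $v$ runs over the ordered monomials of Subsection \ref{sub:monomials}. The completion of \cite{N} is
$$
\wCA^+ = \bigoplus_{N,d}\ \prod_{v \text{ of bidegree } (N,d)} \BF \cdot F_v,
$$
with the product extended from $\CA^+$ by continuity. Our proof will also show that this extension exists.

\begin{proposition}
\label{prop:diamond}
The operation $\diamond$ is associative and $\fS_k \times \fS_l$--equivariant.
\end{proposition}

\begin{proof}
The Yang--Baxter equation gives
\begin{gather*}
R_{ab}R_{ac}R_{bc} = R_{bc}R_{ac}R_{ab}, \\
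R_{ab}\tR_{bc}\tR_{ac} = \tR_{ac}\tR_{bc}R_{ab}, \qquad R_{bc}\tR_{ab}\tR_{ac} = \tR_{ac}\tR_{ab}R_{bc}.
\end{gather*}
If $i$ and $i+1$ lie in the same block, then $R_{i,i+1}$ therefore passes through $R_{\ba\bb}$ and $\tR_{\ba\bb}$ at the cost of interchanging the indices $i$ and $i+1$. This is equivariance. By iteration, the three identities also hold for blocks $\ba,\bb,\bc$. The first and the third then identify
\begin{align*}
(X \diamond Y) \diamond Z &= R_{\bb\bc} R_{\ba\bc} R_{\ba\bb}\, X_\ba\, \tR_{\ba\bb}\, Y_\bb\, \tR_{\ba\bc} \tR_{\bb\bc}\, Z_\bc \qquad \text{with} \\
X \diamond (Y \diamond Z) &= R_{\ba\bb} R_{\ba\bc}\, X_\ba\, \tR_{\ba\bc} \tR_{\ba\bb} R_{\bb\bc}\, Y_\bb\, \tR_{\bb\bc}\, Z_\bc. \qedhere
\end{align*}
\end{proof}

\subsection{} Define an $\BF(z_1,\dots,z_N)$--linear operator $\kappa$ on $\CR_N$ by
$$
\kappa(I_1 \otimes \dots \otimes I_N) = I_1 \diamond \dots \diamond I_N \qquad (I_a \in \End(V)).
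$$
It is the identity at $q=1$, so it is invertible. Put $\sigma_\tau = \kappa^{-1} \tau \kappa$ for $\tau \in \fS_N$, and write $\sigma$ for the involution $\sigma_{s_1}$ of $\CR_2$. By Proposition \ref{prop:diamond}, the operator $\sigma_{s_i}$ is $\sigma$ applied in positions $i$ and $i+1$, and
\begin{equation}
\label{eqn:symmetrize}
\kappa^{-1}(I_1 * \dots * I_N) = \sum_{\tau \in \fS_N} \sigma_\tau (I_1 \otimes \dots \otimes I_N) \qquad (I_a \in \End(V)[z^{\pm 1}]).
\end{equation}
Let $D = \mathrm{diag}(q^2,\dots,q^{2n})$. We call $\lambda_\alpha = E_\alpha(z)D^{-1} \in \CR_1$ a \emph{letter} of degree $|\alpha|$. Tensor products of letters are called \emph{words} and are written by juxtaposition. When expanded in $|z_1| \gg |z_2|$, the operator $\sigma$ has the form
\begin{equation}
\label{eqn:sigma}
\sigma(\lambda_\alpha \lambda_\beta) = q^*\, \lambda_\beta \lambda_\alpha + \sum_{|\alpha'| - |\alpha| = |\beta| - |\beta'| > 0} \hbar\CO \cdot \lambda_{\beta'} \lambda_{\alpha'}.
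\end{equation}
Indeed, $\sigma$ is the plain interchange followed by insertions of $R$--matrices and by inverses of such insertions. By (T), each of these operators is diagonal with powers of $q$ as entries, plus multiples of $\hbar$ that move degree from the first letter to the second.

\subsection{} Using two auxiliary copies of $V$, labeled $1$ and $2$ as in Section \ref{sec:w}, we put
\begin{gather*}
\Lambda(x) = \sum_\alpha \lambda_\alpha E_\alpha(x), \\
K(x,y) = R_{12}\left( \frac {xt}y \right) \Lambda_1(x) R_{21}\left( \frac yx \right) = \cR\left( \frac {xt}y \right) \Lambda_2(x)\, \cR\left( \frac yx \right).
\end{gather*}
In products of such series, the letters are concatenated and the auxiliary matrices are multiplied. A letter attached to $x$ comes with the factor $\delta(zx)$. So on a product of a letter in $x$ and a letter in $y$, the operators $\kappa$ and $\sigma$ act through rational functions of $y/x$.

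\begin{proposition}
\label{prop:exchange}
The following identity of rational functions of $y/x$ holds:
\begin{equation}
\label{eqn:exchange}
\sigma \Big( K(x,yt)\, \Lambda_2(y) \Big) = \Lambda_2(y)\, K(x,y).
\end{equation}
\end{proposition}

\begin{proof}
Let $U(z) = D_1^{-1} \tR(z) D_1$, and let $\dagger_1$ be transposition in the first factor. We first check that
\begin{equation}
\label{eqn:crossing}
U(z)^{\dagger_1} R(zt)^{\dagger_1} = 1.
\end{equation}
Both matrices fix $\varepsilon_i \otimes \varepsilon_j$ for $i \neq j$, and preserve the span of the $\varepsilon_i \otimes \varepsilon_i$. On this span, consider $S = E_{12} + \dots + E_{n-1,n} + ztE_{n1}$. Then $(1-S)^{-1}$ has entries $(zt)^{\delta_{i>j}}/(1-zt)$. Comparing entries and using $t = q^{2n}\oq^2$, we find
$$
R(zt)^{\dagger_1} = q^{-1} + \frac \hbar{1-S} = \frac {q-q^{-1}S}{1-S}, \qquad U(z)^{\dagger_1} = q - \frac \hbar{1-q^{-2}S} = \frac {1-S}{q-q^{-1}S}.
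$$
This proves \eqref{eqn:crossing}.

Label the copies of $V$ that carry the two letters by $1'$ and $2'$. We have $\Lambda(x) = \Omega\, (D^{-1} \otimes 1)\, \delta(zx)$, where $\Omega = \sum_{i,j} E_{ij} \otimes E_{ij}$. A matrix standing next to $\Omega$ can be moved to the other tensor factor by transposing it. Hence \eqref{eqn:crossing} says that
$$
\Omega_{1'1}\, U_{1'2'}(z) R_{21}(zt)\, \Omega_{2'2} = \Omega_{1'1} \Omega_{2'2}.
$$
With $\Delta(x,y) = D_{1'}^{-1} D_{2'}^{-1} \delta(z_1x) \delta(z_2y)$, the case $z = y/x$ gives
\begin{equation}
\label{eqn:kappa}
\kappa \Big( \Lambda_1(x) R_{21}(yt/x) \Lambda_2(y) \Big) = R_{1'2'}(y/x)\, \Omega_{1'1} \Omega_{2'2}\, \Delta(x,y).
\end{equation}
Multiply on the left by $R_{12}(x/y)$. Next to $\Omega_{1'1}\Omega_{2'2}$ this matrix equals $R_{2'1'}(x/y)$, so
$$
\kappa \Big( K(x,yt) \Lambda_2(y) \Big) = f(x/y)\, \Omega_{1'1} \Omega_{2'2}\, \Delta(x,y).
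$$
Now apply $s_1$. By \eqref{eqn:unitary}, and since $R$ commutes with $D \otimes D$, the result is
$$
R_{1'2'}(x/y)\, \Omega_{1'2} \Omega_{2'1}\, R_{2'1'}(y/x)\, \Delta(y,x).
$$
Here $R_{2'1'}(y/x)$ may be replaced by $R_{21}(y/x)$. By \eqref{eqn:kappa}, with $(1,x)$ and $(2,y)$ interchanged, the expression is then $\kappa(\Lambda_2(y)K(x,y))$.
\end{proof}

\section{The shuffle algebra of words}
\label{sec:words}

\subsection{} Let $\Sh_{N,d}$ be the space of arbitrary infinite linear combinations of words of length $N$ and degree $d$, with the topology of coefficientwise convergence. Along a reduced decomposition of $\tau$, the operator $\sigma_\tau$ only involves functions of $z_a/z_b$ with $a<b$. Its expansion in $|z_1| \gg \dots \gg |z_N|$ is therefore the composite of the expansions \eqref{eqn:sigma} along any reduced decomposition. We keep the notation $\sigma_\tau$ for it, and define a product on $\Sh = \bigoplus \Sh_{N,d}$ by
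$$
X \star Y = \sum_{(k,l)\text{--shuffles } \tau} \sigma_\tau(XY),
$$
where $X$ and $Y$ are homogeneous of lengths $k$ and $l$.

Consider more generally a shuffle of homogeneous factors $X_1,\dots,X_r$. By \eqref{eqn:sigma}, each crossing moves a non-negative amount of degree from a later factor to an earlier one. The resulting word determines the total received by $X_1,\dots,X_i$ for every $i$, so it arises in finitely many ways. Thus $\star$ is well defined and continuous. It is associative, because both bracketings of a triple product give the sum of $\sigma_\tau$ over all shuffles of three factors.

\begin{proposition}
\label{prop:embed}
The map that sends $X \in \CA^+$ to the expansion of $\kappa^{-1}(X)$ in $|z_1| \gg \dots \gg |z_N|$ is an isomorphism from $\CA^+$ onto the subalgebra of $\Sh$ generated by the letters.
\end{proposition}

\begin{proof}
The map is linear and injective, and by \eqref{eqn:symmetrize} it sends $\lambda_{\alpha_1} * \dots * \lambda_{\alpha_N}$ to $\lambda_{\alpha_1} \star \dots \star \lambda_{\alpha_N}$. The former products span $\CA^+$ by Theorem \ref{thm:tale}.
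\end{proof}

\subsection{} Define a bigraded algebra homomorphism $\Phi : \CF \to (\Sh,\star)$ by
\begin{equation}
\label{eqn:phi}
\Phi \big( W^{(k)}(x) \big) = \Lambda(xt^{k-1}) \cdots \Lambda(xt) \Lambda(x).
\end{equation}
Call a word of bidegree $(N,d)$ \emph{$M$--small} if, for every $s$, any $s$ of its letters have total degree at most $h_M(s)$. By \eqref{eqn:sigma}, if $X \in \Sh_{s,e}$, then every word that occurs in $X \star Y$ has $s$ letters of total degree at least $e$. Consequently:

\begin{itemize}
\item[(S)] If a monomial is not $M$--low, then no $M$--small word occurs in its image under $\Phi$.
\end{itemize}

\noindent Every word is $M$--small for large $M$. So $\Phi$ extends to a continuous homomorphism $\wCF \to \Sh$, and we now show that it kills the relations.

\subsection{} Consider the paths from $(xt^k,yt^{k'})$ to $(x,y)$ in which each step divides one coordinate by $t$. A step that ends at $(x',y')$ has weight $K(x',y')$ if it changes the first coordinate, and weight $\Lambda_2(y')$ if it changes the second. The weight of a path is the product of the weights of its steps, in order. Let $Z^{(k,k')}(x,y)$ be the sum of the weights of all these paths. It is $0$ if $k$ or $k'$ is negative.

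The coefficient of a word $\lambda_{\alpha_1} \cdots \lambda_{\alpha_N}$ in $Z^{(k,k')}$ is obtained by replacing the $s$--th $\Lambda$ with $E_{\alpha_s}$. It is a rational function with values in $\End(V \otimes V)$, whose poles for $xy \neq 0$ lie at $y/x \in t^\BZ$. Statements about $Z$ refer to these coefficients.

\begin{proposition}
\label{prop:paths}
The series $\Phi(A^{(k,k')})$ and $\Phi(B^{(k,k')})$ are the expansions of $Z^{(k,k')}$ in $|x| \gg |y|$ and in $|x| \ll |y|$, respectively.
\end{proposition}

\begin{proof}
Substitute \eqref{eqn:phi} into $A$, using concatenation in place of $\star$. The result is
$$
K(xt^{k-1},yt^{k'}) \cdots K(x,yt^{k'})\, \Lambda_2(yt^{k'-1}) \cdots \Lambda_2(y),
$$
since by \eqref{eqn:unitary} the $R$--matrices between consecutive $K$'s multiply to the factors $f$ in $A$. This is the weight of the path that changes the first coordinate first. To obtain $\Phi(A)$, we apply the $\sigma_\tau$ for all $(k,k')$--shuffles $\tau$ and add.

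Identity \eqref{eqn:exchange} says that $\sigma$ interchanges the weights of the two paths around a unit square. Hence the $\sigma_\tau$ produce the weight of every path exactly once. Each crossing moves a letter in $x$ to the right of a letter in $y$. After it we have $z_i/z_{i+1} \in (x/y)\, t^\BZ$, so it is expanded in $|x| \gg |y|$, as is $A$.

In the same way, $B$ yields the weight of the path that changes the second coordinate first. The crossings now go in the opposite direction and are expanded in $|x| \ll |y|$.
\end{proof}

\begin{proposition}
\label{prop:poles}
Let $0 \leq k \leq k'$ and $a \in \BZ$. Then $Z^{(k,k')}$ has at most a simple pole at $y = xt^a$. The limit of $(1-\frac y{xt^a})Z^{(k,k')}$ there is given by \eqref{eqn:rho} with $Z$ in place of $G$, and it is $0$ for the $a$ not listed in \eqref{eqn:rho}.
\end{proposition}

\begin{proof}
Put $y = xwt^a$, so that the pole is at $w=1$, and label the point $(xt^i,xwt^j)$ by $(i,j)$. Consider arrays $\phi = (\phi_{ij})_{i,j \in \BZ}$ of rational functions of $x$ and $w$ with values in $\End(V \otimes V)$. For $J \in \End(V)[x^{\pm 1}]$, acting in the second factor, define
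$$
(T_J\phi)_{ij} = \cR(t^{i-j}/w)\, J(xt^{i-1})\, \cR(t^{j-i+1}w)\, \phi_{i-1,j} + J(xwt^{j-1})\, \phi_{i,j-1}.
$$
The two terms are the two steps out of $(i,j)$. Fix a word $\lambda_{\alpha_1} \cdots \lambda_{\alpha_N}$ with $N = k+k'$, let $Z$ denote its coefficient, and put $\psi = T_{E_{\alpha_1}} \cdots T_{E_{\alpha_N}} \phi$. Then
$$
\psi_{ij} = \sum_{l+l'=N} Z^{(l,l')}(xt^{i-l},xwt^{j-l'})\, \phi_{i-l,j-l'}.
$$
Call $\phi$ \emph{balanced} if $\phi_{ij}$ is regular at $w=1$ for $i \leq j$, and
$$
\lim_{w \to 1}\, (1-w)\phi_{ij} = c_{i-j}\, \cR(t^{i-j})\, \phi_{ji}\big|_{w=1} \qquad \text{for } i>j.
$$

\begin{claim}
\label{claim:balanced}
If $\phi$ is balanced, then so is $T_J\phi$.
\end{claim}

\noindent Let us first deduce the Proposition. Suppose that $a \leq 0$. The array whose only nonzero entry is $\phi_{0a} = 1$ is balanced, so $\psi$ is balanced. We have
$$
\psi_{k,k'+a} = Z^{(k,k')}(x,y), \qquad \psi_{k'+a,k} = Z^{(k'+a,k-a)}(x,y).
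$$
Hence $Z^{(k,k')}$ is regular at $w=1$ if $e = k-k'-a \leq 0$. If $e>0$, the limit is $c_e \cR(t^e) Z^{(k-e,k'+e)}(x,xt^a)$, which vanishes when $e>k$.

Suppose that $a>0$. The array whose only nonzero entries are $\phi_{0a} = 1$ and $\phi_{a0} = c_a\cR(t^a)/(1-w)$ is balanced. Since $k \leq k'+a$, the function
$$
\psi_{k,k'+a} = Z^{(k,k')}(x,y) + Z^{(k-a,k'+a)}(xt^a,xw)\, \frac {c_a \cR(t^a)}{1-w}
$$
is regular at $w=1$. The factor $Z^{(k-a,k'+a)}(xt^a,xw)$ vanishes if $a>k$, and otherwise it is regular at $w=1$ by the previous case. This gives the first line of \eqref{eqn:rho}.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:balanced}]
Write $J_i = J(xt^{i-1})$, and evaluate regular entries of $\phi$ at $w=1$. If $i<j$, every factor in $(T_J\phi)_{ij}$ is regular. If $i=j$, then \eqref{eqn:residue} and $c_1 = \hbar$ give
$$
\lim\, (1-w)(T_J\phi)_{ii} = -\hbar\, J_i\, \cR(t)\, \phi_{i-1,i} + J_i\, c_1 \cR(t)\, \phi_{i-1,i} = 0,
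$$
so this entry is regular. Now let $e = i-j>0$. We have
$$
\lim\, (1-w)\, \cR(t^{1-e}w)\, \phi_{i-1,j} = c_e\, \phi_{j,i-1}.
$$
For $e=1$ this is \eqref{eqn:residue}, and for $e>1$ it follows from \eqref{eqn:unitary} and $c_e = c_{e-1}f(t^{e-1})$. Since $c_{e+1} = c_e \cR(t^e)\cR(t^{-e})$, we conclude that
\begin{align*}
\lim\, (1-w)(T_J\phi)_{ij} &= c_e\, \cR(t^e)\, J_i\, \phi_{j,i-1} + c_{e+1}\, J_j\, \cR(t^{e+1})\, \phi_{j-1,i} \\
&= c_e\, \cR(t^e) \Big[ J_i\, \phi_{j,i-1} + \cR(t^{-e})\, J_j\, \cR(t^{e+1})\, \phi_{j-1,i} \Big].
\end{align*}
The bracket is $(T_J\phi)_{ji}$ at $w=1$.
\end{proof}

\begin{proposition}
\label{prop:relations}
The homomorphism $\Phi$ factors through $\CP$.
\end{proposition}

\begin{proof}
We prove by induction on $k$ that $\Phi(G^{(k,k')}) = Z^{(k,k')}$ and, if $k \geq 1$, that $\Phi(A-B-C) = 0$. The case $k=0$ is \eqref{eqn:phi}. Let $k \geq 1$. By Proposition \ref{prop:poles} and the induction hypothesis, each coefficient of
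$$
Z^{(k,k')} - \sum_a \frac {\Phi(\rho_a(x))}{1-y/(xt^a)}
$$
is a Laurent polynomial. So the two expansions of $Z^{(k,k')}$ differ by $\Phi(C)$, and Proposition \ref{prop:paths} gives $\Phi(A)-\Phi(B) = \Phi(C)$. It now follows from \eqref{eqn:g} that $\Phi(G^{(k,k')})$ expands in $|x| \gg |y|$ to $\Phi(A)$. Hence it equals $Z^{(k,k')}$.
\end{proof}

\subsection{} It remains to bound the size of $\CP$ from below. For $X \in \Sh$ and a word $u$, let $\langle X,u \rangle$ be the coefficient of $u$ in $X$. We extend this linearly to finite combinations of words.

\begin{proposition}
\label{prop:independent}
Fix $(N,d)$ and $M \geq 2nN(N+1)$, and let $v,v'$ run over the ordered $M$--low monomials of this bidegree. There are finite linear combinations $\xi_v$ of $M$--small words such that the matrix $\langle \Phi(v'),\xi_v \rangle$ is invertible.
\end{proposition}

\begin{proof}
For a combination $\xi$ of words of length $k$, put $\pi_\xi(x) = \langle \Phi(W^{(k)}(x)),\xi \rangle$. By \eqref{eqn:phi}, we have $\pi_{\lambda_\alpha} = E_\alpha$ and $\pi_{\xi\xi'}(x) = \pi_\xi(xt^{k'})\pi_{\xi'}(x)$, where $k'$ is the length of $\xi'$.

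We first construct Lie polynomials $\xi_\alpha^{(k)}$ in the letters, with respect to concatenation. They will have coefficients in $\CO$ and bidegree $(k,|\alpha|)$, and will satisfy:
\begin{itemize}
\item $\pi_{\xi_\alpha^{(k)}} = E_\alpha$;
\item every letter in $\xi_\alpha^{(k)}$ has degree within $2n(k-1)$ of $|\alpha|/k$.
\end{itemize}
Take $\xi_\alpha^{(1)} = \lambda_\alpha$. For $k>1$, write $E_\alpha(x) = E_{ij}x^r$, and put $m = \lfloor r/k \rfloor+1$ and $E_\beta(x) = E_{ij}x^{r-m}$. Let $\eta$ be the sum of letters with $\pi_\eta(x) = x^m \cdot \mathrm{Id}$, and set
$$
\xi_\alpha^{(k)} = \frac {\eta\, \xi_\beta^{(k-1)} - \xi_\beta^{(k-1)} \eta}{t^{m(k-1)}-t^{r-m}}.
$$
The denominator is a unit because $mk \neq r$, and the first property holds by the formula for $\pi_{\xi\xi'}$. The second holds because $nm$ and $|\beta|/(k-1)$ are both within $2n$ of $|\alpha|/k$. We define $\xi_v$ by replacing each factor $W_\alpha^{(k)}$ of $v$ with $\xi_\alpha^{(k)}$ and concatenating.

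Next we check that every word in $\xi_v$ is $M$--small. Let $g$ be the concave function whose graph is the path of $v$, and put $\mu_s = g(s)-g(s-1)$ and $b = 2nN$. The $s$--th letter of the word has degree within $b$ of $\mu_s$. Fix $0<s<N$. If $\mu_s-\mu_{s+1} > 2b$, then the path has a vertex at $s$, and the first $s$ letters are those of largest degree. Their total degree is exactly $g(s) \leq h_M(s)$. If instead $\mu_s-\mu_{s+1} \leq 2b$, then any $s$ letters have total degree at most
$$
g(s)+Nb \leq \frac {g(s-1)+g(s+1)}2 + (N+1)b \leq h_M(s)-M+(N+1)b \leq h_M(s).
$$

Finally, the matrix has entries in $\CO$, and we compute it modulo $\hbar$. By \eqref{eqn:sigma}, the product $\star$ reduces to the classical shuffle product. This is dual to the coproduct for which the letters, and hence all Lie polynomials, are primitive. So for Lie polynomials $\xi_1,\dots,\xi_r$ and $X_1,\dots,X_m \in \Sh$ of positive length, all with coefficients in $\CO$, we have
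$$
\langle X_1 \star \dots \star X_m,\ \xi_1 \cdots \xi_r \rangle \equiv \sum_\theta \prod_{l=1}^m \Big\langle X_l, \prod_{\theta(i)=l} \xi_i \Big\rangle \pmod \hbar,
$$
where $\theta$ runs over the surjections $\{1,\dots,r\} \to \{1,\dots,m\}$. Moreover, $\langle \Phi(W_\beta^{(l)}),\xi_\alpha^{(k)} \rangle$ is $1$ if $(\beta,l) = (\alpha,k)$ and $0$ otherwise. Therefore $\langle \Phi(v'),\xi_v \rangle \equiv 0$ if $v' \neq v$ has at least as many factors as $v$, while $\langle \Phi(v),\xi_v \rangle$ is congruent to a positive integer. Modulo $\hbar$, the matrix is triangular with nonzero diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a bidegree $(N,d)$ with $N \geq 1$, and let $M$ be large. By Proposition \ref{prop:relations} and (S), the functionals $\langle \Phi(\cdot),\xi_v \rangle$ are defined on $Q_M$. Propositions \ref{prop:span} and \ref{prop:independent} then show that the ordered $M$--low monomials are a basis of $Q_M$, and that these functionals separate the points of $Q_M$. Passing to the limit over $M$, we see that the ordered monomials are a topological basis of $\CP$ and that $\Phi : \CP \to \Sh$ is injective.

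Since $\Phi(W_\alpha^{(1)}) = \lambda_\alpha$, Proposition \ref{prop:embed} identifies $\CA^+$ with the subalgebra of $\CP$ generated by the $W_\alpha^{(1)}$. This subalgebra is dense by Proposition \ref{prop:dense}, so the $F_v$ of bidegree $(N,d)$ span $Q_M$.

If $v$ is not $M$--low, then $F_v$ has a left factor of some bidegree $(s,e)$ with $e > h_M(s)$. It is then a combination of monomials with a vertex at $(s,e)$, so it vanishes in $Q_M$. The remaining $F_v$ thus span $Q_M$. There are exactly $\dim Q_M$ of them, so they form a basis. Therefore
$$
\CP_{N,d} = \varprojlim_M\, Q_M = \prod_{v \text{ of bidegree } (N,d)} \BF \cdot F_v = \wCA^+_{N,d}
$$
as topological vector spaces. The product of $\CP$ is continuous and restricts to the product of $\CA^+$, so this is an isomorphism of algebras.
\end{proof}

\begin{remark}
Our isomorphism sends $W_{ij}^{(1)}$ to $q^{-2\bar j}E_{(i,j)}(z)$, as does the one in \cite{N}. By Proposition \ref{prop:dense}, the two coincide. The explicit expansion of $W_{ij}^{(k)}$ in the basis $F_v$, which is the starting point of \cite{N}, is neither used nor rederived here.
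\end{remark}

\end{document}
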